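# Optimal Path-Complete Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path-complete graph turns a family of Lyapunov inequalities into an upper bound on the growth rate of a linear switching system. We determine how large such a graph must be to reach relative accuracy $\varepsilon$ on all systems with $M$ modes in dimension $n$. As $\varepsilon\to0$, the least number of edges is $M^{(\ln n)/(2\varepsilon)}$ and the least number of nodes is $M^{(\ln n)/(4\varepsilon)}$, up to a factor $1+O(\ln\ln n/\ln n)$ in the exponents. De Bruijn graphs are therefore optimal in their number of inequalities, but the square root of their number of pieces suffices. The exponents do not change if quadratic pieces are replaced by polynomials of any fixed degree, or by maxima of polynomially many of them. For quadratic pieces and $n\ge48$, we also find the optimal error up to an absolute constant for every number of modes and edges. In contrast, a graph chosen after the system needs only polynomially many nodes in $1/\varepsilon$.

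## 1 Introduction

A discrete-time linear switching system is given by $M\ge2$ real $n\times n$ matrices $\mathcal A=(A_1,\dots,A_M)$ and evolves as
$$x(t+1)=A_{\sigma(t)}x(t),\qquad \sigma(t)\in[M]=\{1,\dots,M\}.$$
For a word $w=\sigma_1\dots\sigma_k$, write $A_w=A_{\sigma_k}\cdots A_{\sigma_1}$. The system is asymptotically stable under arbitrary switching exactly when its *joint spectral radius* $\rho(\mathcal A)=\lim_k\max_{|w|=k}\|A_w\|^{1/k}$ is less than one.

Many stability criteria fit the framework of Ahmadi, Jungers, Parrilo and Roozbehani [2]. Let $\mathbf G=(S,E)$ be a directed graph with edges labeled by $[M]$. It is *path-complete* if every word labels a path. One looks for positive definite functions $V_s$, called *pieces*, such that
$$V_q(A_\sigma x)\le\gamma V_p(x)\qquad\text{for all }(p,q,\sigma)\in E,\ x\in\mathbb R^n. \tag{1}$$
We take the pieces homogeneous of degree one, from a *template* $\mathcal U$. The infimum $\gamma_{\mathcal U}(\mathbf G,\mathcal A)$ of the feasible $\gamma$ is at least $\rho(\mathcal A)$ [2, Theorem 2.4].

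**Definition 1.** The *worst-case error* of $\mathbf G$ in dimension $n$ is
$$\operatorname{err}_{\mathcal U}(\mathbf G,n)=\sup_{\rho(\mathcal A)>0}\ \ln\frac{\gamma_{\mathcal U}(\mathbf G,\mathcal A)}{\rho(\mathcal A)}.$$

An error of at most $\varepsilon$ means that $\mathbf G$ certifies every system with $\rho(\mathcal A)<e^{-\varepsilon}$.

Angeli, Athanasopoulos, Jungers and Philippe [5] showed that any solution of (1) with $\gamma\le1$ induces a common Lyapunov function, a minimum of maxima of the pieces. They then asked which graph should be used for a given number of pieces, and how the performance of graphs can be compared. Later work has mostly compared two given graphs, using linear programs, simulations and lifts [10, 13, 18, 19].

The reference quantitative result concerns De Bruijn graphs, which encode path-dependent Lyapunov functions [7, 15]. With quadratic pieces, $M^{k-1}$ nodes and $M^k$ edges, their error is at most $(\ln n)/(2k)$ [2, Section 6]. This size is exponential in $1/\varepsilon$, which has motivated a search for more economical graphs [16]. On the negative side, Ahmadi and Jungers [1] proved that no bounded degree or number of pieces suffices for all stable systems. To our knowledge, no earlier lower bound excluded a family of graphs of size polynomial in $1/\varepsilon$ in each fixed dimension.

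In Section 3 we prove a lower bound for every path-complete graph, covering all the usual templates, and we give graphs that match it in both edges and nodes. In Section 4 we obtain the order of the optimal error for quadratic pieces, uniformly in the parameters. In Section 5 we show that the exponential cost disappears when the graph may depend on the system. Section 6 concludes.

## 2 Preliminaries

A graph is *complete* if every node has an outgoing edge with each label, and *co-complete* if every node has an incoming edge with each label. Both kinds are path-complete, and De Bruijn graphs are complete. We discard isolated nodes, so a path-complete graph satisfies $M\le|E|\le M|S|^2$ and $|S|\le2|E|$.

**Definition 2 (Templates).** The quadratic template $\mathcal Q$ consists of the functions $(x^\top Px)^{1/2}$ with $P\succ0$. For $d\ge2$, the template $\mathcal U_d$ consists of the positive definite functions
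$$V(x)=\max_{1\le j\le J}|p_j(x)|^{1/D},$$
where $J\le n^d$ and the $p_j$ are homogeneous polynomials of a common degree $D\in[d]$.

Thus $\mathcal U_d$ contains $\mathcal Q$, as well as polynomial, polytopic and max-of-quadratics pieces. Requiring sum-of-squares certificates for (1) can only increase the error.

The graph with one node has $\operatorname{err}_{\mathcal Q}\le\frac12\ln\min(n,M)$ [4, 8]. To prove a lower bound in dimension $n$, we may build a system of smaller dimension and pad it with zeros. We use $\|\cdot\|$ for the Euclidean and operator norms.

**Lemma 1.** *Let $\mathbf G$ be path-complete and let $\mathcal W$ be a nonempty set of words of length $L$. There is a probability law $\mathbb P$ on paths of length $L$, with nodes $s_0,\dots,s_L$, under which the label is uniform on $\mathcal W$ and $s_0,s_L$ have the same law.*

*Proof.* Concatenate $T$ independent uniform words of $\mathcal W$, choose a path with this label, and pick one of its $T$ segments uniformly. The label of the segment is uniform. The laws of its endpoints are within $1/T$ in total variation. Take a limit point as $T\to\infty$. ∎

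We write $\mathbb H$ for the quaternions, with units $\mathbf i,\mathbf j,\mathbf k$. When $4\mid m$, a unit quaternion $q$ acts orthogonally on $\mathbb R^m=\mathbb H^{m/4}$ by left multiplication, and $\langle qz,z\rangle=\operatorname{Re}q$ for every unit vector $z$. For unit quaternions, put
$$\operatorname{sep}(q,q')=1-\langle q,q'\rangle^2.$$

We use three published facts. Let $\Gamma$ be a standard Gaussian vector, and let $p$ have degree at most $d$ with $\mathbb Ep(\Gamma)^2=1$. A random vector is a *$k$-independent Gaussian* if any $k$ or fewer of its coordinates are independent standard Gaussians. All constants below are independent of the dimension.

* **(F1)** [9, Theorem 8] $\Pr(|p(\Gamma)|\le t)=O(d\,t^{1/d})$.
* **(F2)** [12, Theorem 5.10] $(\mathbb E|p(\Gamma)|^s)^{1/s}\le s^{d/2}$ for $s\ge2$.
* **(F3)** [14, Theorem 1] For $0<\eta<1$ there is $k=O_d(\eta^{-2^{O(d)}})$ such that every $k$-independent Gaussian $Y$ satisfies $|\mathbb E\operatorname{sgn}p(Y)-\mathbb E\operatorname{sgn}p(\Gamma)|=O(\eta)$.

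## 3 Optimal graphs

Our main result is the following.

**Theorem 1 (Lower bound for all graphs).** *For each $d\ge2$ there is a constant $C$ such that, for all $n\ge3$, all $M\ge2$ and every path-complete graph $\mathbf G=(S,E)$,*
$$\operatorname{err}_{\mathcal U_d}(\mathbf G,n)\ \ge\ \frac{\ln n-C\ln\ln n}{2\log_M|E|+(\ln n)^C}.$$

The proof occupies Subsections 3.1 and 3.2. We first describe graphs that match the bound.

**Definition 3 (Two-sided graph).** For $\ell\ge1$, the graph $\mathbf H_\ell$ has a node $u^-$ and a node $u^+$ for each word $u$ of length at most $\ell$. The two nodes of the empty word are identified and called the root. The edges are

* $(u^-,(u\sigma)^-,\sigma)$ and $((\sigma u)^+,u^+,\sigma)$, for $|u|<\ell$ and $\sigma\in[M]$;
* $(u^-,v^+,\sigma)$, for $|u|=|v|=\ell$ and $\sigma\in[M]$.

**Proposition 1.** *The graph $\mathbf H_\ell$ is path-complete, has at most $4M^\ell$ nodes and $2M^{2\ell+1}$ edges, and satisfies $\operatorname{err}_{\mathcal Q}(\mathbf H_\ell,n)\le\frac{\ln n}{2(2\ell+1)}$.*

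*Proof.* Every word of length $k=2\ell+1$ labels a cycle through the root, and the counts are geometric sums. Take $\gamma>n^{1/(2k)}\rho(\mathcal A)$ and rescale so that $\gamma=1$. The one-node bound, applied to the products of length $k$, gives coordinates in which $\|A_w\|<1$ whenever $|w|=k$.

For $\delta>0$, set $Q_\emptyset=P_\emptyset=I$ and
$$Q_{u\sigma}=A_\sigma Q_uA_\sigma^\top+\delta I,\qquad P_{\sigma v}=A_\sigma^\top P_vA_\sigma+\delta I.$$
Assign the matrix $Q_u^{-1}$ to $u^-$ and $P_v$ to $v^+$. Edges of the first kind satisfy (1) by construction. An edge of the second kind requires $\|P_v^{1/2}A_\sigma Q_u^{1/2}\|\le1$. This norm tends to $\|A_vA_\sigma A_u\|<1$ as $\delta\to0$. ∎

**Example 1.** For $M=2$, the graph $\mathbf H_{10}$ has $4093$ nodes and guarantees the factor $n^{1/42}$. The De Bruijn graph with the same guarantee has $1\,048\,576$ nodes. Both have about $2^{21}$ edges.

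**Corollary 1 (Optimal size).** *Fix $n\ge3$, $M\ge2$ and a template with $\mathcal Q\subseteq\mathcal U\subseteq\mathcal U_d$. Among path-complete graphs of error at most $\varepsilon$, let $E(\varepsilon)$ be the least number of edges and $N(\varepsilon)$ the least number of nodes. Let $N_c(\varepsilon)$ be the least number of nodes among those that are complete or co-complete. As $\varepsilon\to0$, all limit points of*
$$2\varepsilon\log_ME(\varepsilon),\qquad 4\varepsilon\log_MN(\varepsilon),\qquad 2\varepsilon\log_MN_c(\varepsilon)$$
*lie in $[\ln n-C\ln\ln n,\ \ln n]$.*

*Proof.* Proposition 1 gives the first two upper bounds, and De Bruijn graphs give the third. Theorem 1 and $|E|\le M|S|^2$ give the first two lower bounds. A complete or co-complete graph has a path-complete subgraph with $M|S|$ edges, whose error is no larger. This gives the third. ∎

Complete and co-complete graphs induce, respectively, the minimum and the maximum of their pieces as a common Lyapunov function [2]. Corollary 1 shows that general graphs, with their min-max functions [5], need quadratically fewer pieces in high dimension.

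### 3.1 Hiding the switching sequence from the graph

The system in the lower bound rotates a vector $x$ in a way that depends on the switching sequence. It then applies a rank-one map $\Lambda xy^\top$ with $\Lambda$ close to $\sqrt n$. This causes no growth, because no reachable vector correlates well with $y$.

A small graph cannot keep track of the rotation. At some node, both the vectors coming from $x$ and the vectors that would be rotated onto $y$ look uniformly distributed. The piece at that node cannot tell them apart, so the criterion pays the factor $\Lambda$.

The dimension must stay fixed while the words become arbitrarily long. We therefore begin by separating long words using only four dimensions. For unit quaternions $h_1,\dots,h_M$ and $u\in[M]^b$, write $h_u=h_{u_b}\cdots h_{u_1}$.

**Lemma 2 (Code).** *Let $M\ge2$ and $b\ge\lambda\ge9$ be integers. There are random unit quaternions $h_1,\dots,h_M$ and a deterministic set $\mathcal C\subseteq[M]^b$ such that $|\mathcal C|\ge M^{(1-2/\lambda)b}$ and*
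$$\mathbb E\operatorname{sep}(h_u,h_v)\ge\frac1{576\lambda^4}\qquad\text{for all distinct }u,v\in\mathcal C.$$

*Proof.* Put $\eta=\lambda^{-2}$ and $\tau=\eta/144$, and define $\delta\in(0,\pi/2)$ by $b\sin^2\delta=\tau$. Let $\theta$ be uniform on $[0,2\pi)$. Independently, let $(\xi_\sigma)$ be a uniformly random ordering of the complex $M$-th roots of unity. Set
$$h_\sigma=e^{\mathbf i\theta}(\cos\delta+\sin\delta\,\xi_\sigma\mathbf j).$$
Since $\mathbf je^{\mathbf i\theta}=e^{-\mathbf i\theta}\mathbf j$, we have $h_u=e^{\mathbf ib\theta}g_u$, where
$$g_u=\prod_{t=b}^{1}\big(\cos\delta+\sin\delta\,\zeta_t(u)\big),\qquad \zeta_t(u)=e^{-2\mathbf i(t-1)\theta}\xi_{u_t}\mathbf j.$$
Expand the product as
$$g_u=\cos^b\delta+\cos^{b-1}\delta\,\sin\delta\sum_t\zeta_t(u)+R_u.$$

For fixed $(\theta,\xi)$ and uniform $u$, the $\zeta_t(u)$ are independent centered unit quaternions. The $2^b$ terms of the expansion are therefore orthogonal. The mean of $|R_u|^2$ is then the probability that a binomial variable with parameters $b,\sin^2\delta$ is at least $2$, which is at most $\tau^2/2$. Hence at least half of all words are *tame*, meaning $\|R_u\|_2\le\tau$. Here $\|\cdot\|_2$ is the $L^2$ norm over $(\theta,\xi)$.

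A Hamming ball of radius $\eta b$ has at most
$$(eM/\eta)^{\eta b}\le M^{\eta b\log_2(2e/\eta)}\le M^{b/\lambda}$$
words. The greedy Gilbert–Varshamov choice gives a set $\mathcal C$ of tame words at mutual distance at least $\eta b$, with $|\mathcal C|\ge\frac12M^{b-b/\lambda}\ge M^{(1-2/\lambda)b}$.

Take distinct $u,v\in\mathcal C$ and put $\Delta=|g_u-g_v|$. For distinct letters, $\mathbb E|\xi_\sigma-\xi_{\sigma'}|^2\ge2$. Parseval's identity in $\theta$ gives $\|\sum_t(\zeta_t(u)-\zeta_t(v))\|_2^2\ge2\eta b$. Since $\cos^{2b-2}\delta\ge1-\tau\ge\frac12$,
$$\|\Delta\|_2\ge\sqrt{\eta\tau}-2\tau=10\tau.$$
Next, $|g_u-1|^2=2(1-\cos^b\delta-\operatorname{Re}R_u)$ has $L^2$ norm at most $4\tau$, and likewise for $v$. Thus $\|\Delta^2\|_2\le16\tau$. Finally,
$$\mathbb E\operatorname{sep}(h_u,h_v)=\mathbb E(\Delta^2-\Delta^4/4)\ge100\tau^2-64\tau^2=\eta^2/576.\qquad∎$$

Independent repetitions turn this weak separation into near independence. Call $F:\mathbb S^{m-1}\to[-1,1]$ a *test* if it is measurable and has mean zero under the uniform measure.

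**Lemma 3 (Decorrelation).** *Let $4\mid m$. Let $x$ be uniform on $\mathbb S^{m-1}$, let $W_1,\dots,W_{k-1}$ be Haar distributed on $O(m)$, and let $(q_i,q_i')_{i\le k}$ be random pairs of unit quaternions. Assume that $x$, the $W_i$ and the $k$ pairs are independent. Put*
$$z=q_kW_{k-1}q_{k-1}\cdots W_1q_1x,$$
*and define $z'$ in the same way from the $q_i'$. Then every test $F$ satisfies*
$$|\mathbb EF(z)F(z')|\le\prod_{i<k}\Big(1-\tfrac13\mathbb E\operatorname{sep}(q_i,q_i')\Big).$$

*Proof.* Let $\Pi(O)F=F\circ O^{-1}$ on $L^2(\mathbb S^{m-1})$. Suppose $\operatorname{Re}q=\cos\alpha$ and $W$ is Haar. For each unit vector $v$, the vector $Wq^{-1}W^{-1}v$ is uniform among those at angle $\alpha$ from $v$. So $\mathbb E\,\Pi(WqW^{-1})$ is the spherical mean operator of angle $\alpha$.

By the Funk–Hecke and Laplace formulas [6, Chapter 2], this operator multiplies spherical harmonics of degree $j$ by
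$$\varphi_j(\cos\alpha)=\mathbb E(\cos\alpha+\mathbf i\,\xi\sin\alpha)^j,$$
where $\xi$ is a coordinate of a uniform point of $\mathbb S^{m-2}$. Since $\mathbb E\xi^2\le\frac13$, for $j\ge1$ we have
$$|\varphi_j(\cos\alpha)|\le\big(1-\tfrac23\sin^2\alpha\big)^{1/2}\le1-\tfrac13\sin^2\alpha.$$

Put $T_i=\mathbb E\,\Pi(W_iq_i\cdots W_1q_1)\Pi(W_iq_i'\cdots W_1q_1')^*$, with $T_0=I$. By induction, $T_i$ acts on harmonics of degree $j$ as the scalar $\prod_{l\le i}\mathbb E\varphi_j(\langle q_l,q_l'\rangle)$. Averaging over $x$ gives
$$\mathbb EF(z)F(z')=\mathbb E\langle F,\Pi(q_k)T_{k-1}\Pi(q_k')^*F\rangle.$$
As $F$ has no component of degree zero and $\|F\|_2\le1$, the bound follows. ∎

The pieces are optimized after the system is chosen. We therefore need one finite family of tests that controls all pieces at once.

**Lemma 4 (Tests).** *For each $d\ge2$ there is an integer $c\ge1$ with the following property. Let $4\le m\le n$ and $\lambda=\lceil\ln n\rceil\ge9$. There is a family $\mathcal F$ of at most $\exp(\lambda^c)$ tests on $\mathbb S^{m-1}$ such that, for every restriction $V$ of a piece of $\mathcal U_d$ to $m$ coordinates, there is $v>0$ with*
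$$\nu\big\{z:V(z)\notin[\lambda^{-c}v,\lambda^cv]\big\}\le\frac{c\,(1+\Delta(\nu))}{\lambda^2},\qquad\text{where }\Delta(\nu)=\sum_{F\in\mathcal F}\Big|\int F\,d\nu\Big|,$$
*for every probability measure $\nu$ on $\mathbb S^{m-1}$.*

*Proof.* Constants depend only on $d$. Rescale $V=\max_j|p_j|^{1/D}$ and reorder the forms so that $\max_j\mathbb Ep_j(\Gamma)^2=\mathbb Ep_1(\Gamma)^2=1$, with $\Gamma$ Gaussian in $\mathbb R^m$. Let
$$B=\Big\{y:\ \|y\|_\infty\le2\sqrt\lambda,\quad\lambda^{-2d}\le\max_j|p_j(y)|\le e^d(2\lambda)^{d/2}\Big\}.$$

*Limited independence.* For a suitable $k=\lambda^{O(1)}$ with $k\ge2d\lambda$, every $k$-independent Gaussian $Y$ satisfies
$$\Pr(Y\notin B)=O(\lambda^{-2}). \tag{2}$$
Indeed, the first condition fails with probability at most $2ne^{-2\lambda}$. The lower bound fails with probability $O(\lambda^{-2})$, by (F1) and by (F3) applied in degree $2d$ to $p_1^2-\lambda^{-4d}$. For the upper bound, $p_j(Y)$ and $p_j(\Gamma)$ have the same moment of order $2\lambda$. By (F2) and Markov's inequality, it fails with probability at most $n^de^{-2d\lambda}$.

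*Discretization.* Divide $\mathbb R$ into $T$ intervals of equal Gaussian measure, where $T\ge e^{7\lambda}$ is a power of two. Products of $m$ such intervals are called *cells*. The Gaussian density exceeds $e^{-6\lambda}$ on $[-3\sqrt\lambda,3\sqrt\lambda]$. Hence a cell meeting $B$ lies in $[-3\sqrt\lambda,3\sqrt\lambda]^m$ and has sides at most $e^{6\lambda}/T$.

In the orthonormal Hermite basis, $p_j$ has at most $(m+1)^d$ coefficients, each of modulus at most one. So it is $e^{O(\lambda)}$-Lipschitz on that cube. We can thus fix $T=e^{O(\lambda)}$, independently of $V$, so that each $p_j$ varies by at most $\lambda^{-2d}/2$ on each cell meeting $B$.

Encode each interval by $\log_2T$ signs, so that a cell is a string of $m\log_2T$ signs. For a nonempty set $I$ of positions involving at most $k$ coordinates, let $\chi_I(y)$ be the product of those signs for the cell of $y$. Let $R$ have the law of $\|\Gamma\|$, and define $F_I(z)=\mathbb E\chi_I(Rz)$. These functions are tests, and there are at most $(mT)^k=\exp(\lambda^{O(1)})$ of them. They form $\mathcal F$.

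*Correction.* Draw $z\sim\nu$ independently of $R$. Let $X$ be a Gaussian vector conditioned to lie in the cell of $Rz$. Then $b_I=\mathbb E\chi_I(X)$ equals $\int F_I\,d\nu$. We remove these biases as in [3]. Let $Y$ have the law of $X$ with probability $1/(1+\Delta(\nu))$. With probability $|b_I|/(1+\Delta(\nu))$, let it be Gaussian conditioned on $\chi_I=-\operatorname{sgn}b_I$.

Then $\mathbb E\chi_I(Y)=0$ for every $I$, so the intervals containing any $k$ coordinates of $Y$ are independent and uniform. Within each cell, $Y$ has the conditional Gaussian law. Thus $Y$ is a $k$-independent Gaussian, and (2) gives
$$\Pr(X\notin B)\le(1+\Delta(\nu))\,O(\lambda^{-2}).$$

If $X\in B$, then $V(Rz)$ lies between $\lambda^{-O(1)}$ and $\lambda^{O(1)}$. Since $\mathbb ER^2=m$ and $\mathbb ER^{-2}=1/(m-2)$, we have $R/\sqrt m\in[1/\lambda,\lambda]$ except with probability $3\lambda^{-2}$. The claim follows with $v=m^{-1/2}$. ∎

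### 3.2 Proof of Theorem 1

Constants depend only on $d$. We may assume that $n$ is large, since otherwise a large $C$ makes the claimed bound negative. Take $\lambda$ and $c$ from Lemma 4, and put
$$\beta=e^{-2\lambda^c},\qquad a=1+3456\lambda^{c+4},\qquad r=\lambda a,\qquad m=4\Big\lfloor\frac n{4r\lambda}\Big\rfloor,\qquad\Lambda=\frac{\sqrt m}{2r},$$
$$f=\max\Big\{9,\Big\lceil\frac{\log_M|E|}{(\lambda-3)(r-3a)}\Big\rceil\Big\},\qquad L=r\lambda f.$$
Then
$$\ln\Lambda=\tfrac12\ln n-O(\ln\lambda),\qquad L\le(1-3/\lambda)^{-2}\log_M|E|+9r\lambda. \tag{3}$$
Take the code $\mathcal C$ of Lemma 2 with $b=(\lambda-1)f$. Since $|\mathcal C|\ge M^{(\lambda-3)f}$,
$$|\mathcal C|^{r-3a}\ge|E|,\qquad|\mathcal C|^a\ge2^{2rf/3}. \tag{4}$$

**Step 1: a random system.** The *seed* consists of the following independent objects: $r$ copies $(h^{(i)}_\sigma)_\sigma$ of the quaternions of Lemma 2, Haar matrices $W_1,\dots,W_{r-1}\in O(m)$, and uniform unit vectors $x,y\in\mathbb R^m$.

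The state space is the direct sum of copies of $\mathbb R^m$, called blocks, indexed by $(i,j)\in[r]\times[\lambda]$. Its dimension is at most $n$. The matrix $A_\sigma$ acts on block $(i,j)$ as follows.

| Case | Target block | Map |
|---|---|---|
| $j<\lambda$ | $(i,j+1)$ | $h^{(i)}_\sigma$ |
| $j=\lambda$, $\sigma\ne1$ | $(i,1)$ | identity |
| $j=\lambda$, $\sigma=1$, $i<r$ | $(i+1,1)$ | $W_i$ |
| $j=\lambda$, $\sigma=1$, $i=r$ | $(1,1)$ | $\Lambda xy^\top$ (the *reset*) |

Encode $(u_1,\dots,u_r)\in\mathcal C^r$ as a word of length $L$ made of $r$ *stages*. To form stage $i$, cut $u_i$ into $f$ segments of length $\lambda-1$. Append the letter $1$ to the last segment and the letter $2$ to each of the others. The resulting word maps block $(1,1)$ to itself by $\Lambda xy^\top O$, where
$$O=h^{(r)}_{u_r}W_{r-1}\cdots W_1h^{(1)}_{u_1}.$$
The block reached after $t$ letters depends only on $t$.

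Apply Lemma 1 to these words. The resulting law $\mathbb P$ does not depend on the seed. We consider only paths $\omega$ of positive probability, and write $\mathbb E_{\mathbb P}$ for averages over paths.

**Step 2: most paths forget both past and future.** The *past* of $\omega$ at time $t$ is the tuple of codewords of the stages contained in its first $t$ letters. Its *future* is the tuple for the stages contained in its last $L-t$ letters. Two tuples are *close* if they differ in fewer than $a$ entries. Each tuple is close to at most $K=2^r|\mathcal C|^{a-1}$ tuples.

Put $\beta'=\beta/(L+1)$ and $s=s_t(\omega)$. Call the past of $\omega$ *exposed* at time $t$ if
$$\mathbb P\{\omega':s_t(\omega')=s,\text{ and the pasts of }\omega,\omega'\text{ are close}\}>\beta'\,\mathbb P(s_t=s).$$
Define exposed futures likewise. Summing the left side over all possible pasts shows that at most $K/\beta'$ pasts are exposed for each $(t,s)$. The same holds for futures.

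Let $t(\omega)$ be the first time at which neither is exposed, if there is one. At time $0$ the past is empty and hence exposed. So is the future at time $L$.

Suppose $t(\omega)$ does not exist, and take the last $t<L$ with exposed past. The future is then exposed at $t+1$. The label of $\omega$ is determined by $t$, the past at $t$, the future at $t+1$, and the codeword of the one stage containing letter $t+1$. Once the edge from $s_t$ to $s_{t+1}$ is given, the past and the future each have at most $K/\beta'$ possible values. The label is uniform, so (4) and $\beta^{-2}\le2^r$ give
$$\mathbb P(t(\omega)\text{ does not exist})\le\frac{L|E|(K/\beta')^2|\mathcal C|}{|\mathcal C|^r}\le(L+1)^3\,8^r\,2^{-2rf/3}\le\lambda^{-2}. \tag{5}$$
The last inequality holds for large $n$, because $f\ge9$ and $\lambda\le r$.

**Step 3: forgotten vectors pass the tests.** For $t=t(\omega)$, let $x_\omega$ be the image of $x$, placed in block $(1,1)$, under the first $t$ letters. Let $y_\omega$ be the unit vector in the same block that the remaining letters carry to $y$ just before the reset.

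Let $\Omega_{t,s}=\{\omega:t(\omega)=t,\ s_t(\omega)=s\}$ and $\pi_{t,s}=\mathbb P(\Omega_{t,s})$. When $\pi_{t,s}>0$, let $\nu^-_{t,s}$ and $\nu^+_{t,s}$ be the laws of $x_\omega$ and $y_\omega$ given $\Omega_{t,s}$. These laws depend on the seed. We estimate them by the second-moment argument of the leftover hash lemma [11].

Suppose that $\omega,\omega'\in\Omega_{t,s}$ have pasts that are not close. The vectors $x_\omega,x_{\omega'}$ have the form in Lemma 3. At least $a-1$ of the factors in that lemma come from distinct codewords. Hence every test satisfies
$$|\mathbb E_{\rm seed}F(x_\omega)F(x_{\omega'})|\le\Big(1-\frac1{1728\lambda^4}\Big)^{a-1}\le\beta.$$
Let $\kappa_{t,s}$ be the probability that two independent paths conditioned on $\Omega_{t,s}$ have close pasts. These pasts are not exposed, so $\pi_{t,s}\kappa_{t,s}\le\beta'\mathbb P(s_t=s)$. Therefore
$$\mathbb E_{\rm seed}\sum_{t,s}\pi_{t,s}\Big(\int F\,d\nu^-_{t,s}\Big)^2\le\beta+(L+1)\beta'=2\beta.$$

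The same estimate holds for $\nu^+_{t,s}$. Indeed, $y_\omega$ is obtained from $y$ by applying the inverse quaternions and the matrices $W_i^\top$ in reverse order, and inversion preserves $\operatorname{sep}$. Since $|\mathcal F|\le\beta^{-1/2}$, the Cauchy–Schwarz inequality gives
$$\mathbb E_{\rm seed}\sum_{t,s}\pi_{t,s}\big(\Delta(\nu^-_{t,s})+\Delta(\nu^+_{t,s})\big)\le2\sqrt2. \tag{6}$$

**Step 4: fixing the seed.** For fixed unit quaternions $q_1,\dots,q_r$, the number
$$\psi(q_1,\dots,q_r)=y^\top q_rW_{r-1}\cdots W_1q_1x$$
is distributed as a coordinate of a uniform unit vector. Thus, for $\delta>0$,
$$\Pr(|\psi|>r/\sqrt m)\le2e^{-r^2/2},\qquad\Pr(|\psi|\le\delta)\le\delta\sqrt m. \tag{7}$$

The unit quaternions have a $1/(2r)$-net with at most $(1+4r)^4$ points. By multilinearity, $\sup|\psi|$ is at most twice the maximum over tuples of net points. Since $2(1+4r)^{4r}e^{-r^2/2}\le\frac14$, with probability at least $\frac34$ we have

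(a) $\Lambda\sup|\psi|\le1$.

Put $Z(\omega)=-\ln|y^\top Ox|\ge0$, where $O$ corresponds to the label of $\omega$. The second bound in (7) gives $\mathbb E_{\rm seed}Z(\omega)^2=O(\lambda^2)$. By this, (6) and Markov's inequality, each of the following also holds with probability at least $\frac34$:

(b) $\mathbb E_{\mathbb P}Z^2=O(\lambda^2)$;

(c) the sum in (6) is at most $12$.

Fix a seed satisfying (a), (b) and (c). Between two consecutive resets, a trajectory is multiplied by a scalar of the form $\Lambda\psi(q_1,\dots,q_r)$. By (a), every product $A_w$ has norm at most $\max(1,\Lambda)$ on each block. The powers of $A_2$ are isometric on each block. Hence $\rho(\mathcal A)=1$.

**Step 5: the loss.** Suppose that pieces $V_s\in\mathcal U_d$ satisfy (1). For each $(t,s)$, apply Lemma 4 to the restriction of $V_s$ to the block of time $t$, with the two measures $\nu^\pm_{t,s}$. By (5) and (c), outside a set of paths of probability $O(\lambda^{-2})$, the time $t=t(\omega)$ exists and
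$$V_{s_t}(y_\omega)\le\lambda^{2c}V_{s_t}(x_\omega).$$
On these paths, with $x$ placed in block $(1,1)$,
$$\Lambda V_{s_L}(x)\le\gamma^{L-t}V_{s_t}(y_\omega)\le\lambda^{2c}\gamma^{L-t}V_{s_t}(x_\omega)\le\lambda^{2c}\gamma^LV_{s_0}(x).$$
On the remaining paths, following the trajectory of $x$ gives $\Lambda e^{-Z}V_{s_L}(x)\le\gamma^LV_{s_0}(x)$.

Take logarithms and average over $\mathbb P$. The terms $\ln V_{s_0}(x)$ and $\ln V_{s_L}(x)$ cancel by Lemma 1. By (b) and Cauchy–Schwarz, the contribution of $Z$ on the exceptional paths is $O(1)$. Thus
$$L\ln\gamma\ge\ln\Lambda-2c\ln\lambda-O(1).$$
Together with (3) and $r\lambda=\lambda^{O(1)}$, this proves the theorem. ∎

**Remark 1.** The theorem extends to edges labeled by words, with $\gamma^{|w|}$ in (1) and $|E|$ replaced by the total length of the labels. Subdivide each edge $(p,q,w)$ into edges with one letter, as in [2, Definition 2.1]. Give the new node with remaining suffix $v$ the piece
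$$\max\{\gamma^{-|v|}V_q(A_vx),\ \delta_{|v|}\|x\|_\infty\},\qquad0<\delta_1\ll\delta_2\ll\dots\ll1.$$
These pieces belong to $\mathcal U_{d+1}$ and satisfy (1).

## 4 The optimal error for quadratic pieces

Theorem 1 is sharp for large graphs in high dimension. For quadratic pieces, two shorter constructions cover the other ranges up to a constant.

**Theorem 2.** *There is an absolute constant $c_0>0$ such that, for all $n\ge48$, $M\ge2$ and $K\ge M$,*
$$c_0\min\Big\{\ln M,\frac{\ln n}{\log_MK}\Big\}\ \le\ \min_{|E|\le K}\operatorname{err}_{\mathcal Q}(\mathbf G,n)\ \le\ \min\Big\{\ln M,\frac{\ln n}{\log_MK}\Big\},$$
*where the middle minimum is over path-complete graphs.*

Throughout this section, $\mathbf G$ is path-complete, $N=|S|$, and $P_s$ is the matrix of the piece $V_s$.

### 4.1 Small dimensions

The next construction uses quaternion conjugation, which reverses products. It is a variant of the classical fact that transposition is contractive but not completely contractive [17].

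**Proposition 2.** *There is an absolute constant $c_1>0$ such that $\operatorname{err}_{\mathcal Q}(\mathbf G,n)\ge c_1/\log_M|E|$ for $n\ge48$. If $M\ge4$, this holds for $n\ge16$.*

*Proof.* First let $M\ge4$. Apply Lemma 2 to the alphabet $[M-2]$ with $\lambda=9$. Choose $b=O(\log_M|E|)$ so that $|\mathcal C|\ge2N^3$. Let $g$ be an independent uniform unit quaternion. Define $X:\mathbb H\to\mathbb H^4$ and $Y:\mathbb H^4\to\mathbb H$ by
$$Xz=(z,\mathbf iz,\mathbf jz,\mathbf kz),\qquad Y(z_0,z_1,z_2,z_3)=-\tfrac12(z_0+\mathbf iz_1+\mathbf jz_2+\mathbf kz_3).$$
For each quaternion $h$, the map $YhX$ is left multiplication by $\bar h$. On $\mathbb H^4$, let $A_\sigma=h_\sigma$ for $\sigma\le M-2$, let $A_{M-1}=g$, and let $A_M=XY$. All products are bounded and $A_1$ is orthogonal, so $\rho(\mathcal A)=1$.

Apply Lemma 1 to the words $u\,(M-1)\,u\,M$ with $u\in\mathcal C$, which have length $L=2b+2$. Call a path *paired* if the word of another codeword $u'$ labels a path with the same triple $(s_0,s_b,s_L)$. Fix such a $u'$ independently of the random quaternions. At most $N^3$ codewords label unpaired paths, so a path is paired with probability at least $\frac12$.

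Take a solution of (1) and a path with triple $(p,s,q)$. Put $R_p=X^\top P_pX$ and $R_q=X^\top P_qX$. For $v,w\in\{u,u'\}$, with $u'=u$ on unpaired paths, the maps
$$B_w=\gamma^{-b}P_s^{1/2}h_wXR_p^{-1/2},\qquad C_v=\gamma^{-b-2}R_q^{1/2}Yh_vgP_s^{-1/2}$$
are contractions. Their products
$$T_{vw}=C_vB_w=\gamma^{-L}R_q^{1/2}(h_vgh_w)^{-1}R_p^{-1/2}$$
have a common determinant $e^{-\mu}$ with $\mu\ge0$. Their singular values lie in $[e^{-\mu},1]$. By Lemma 1, $\mathbb E_{\mathbb P}\mu=4L\ln\gamma$.

For a unit vector $z$,
$$\|B_wz-C_v^\top T_{vw}z\|^2\le1-\|T_{vw}z\|^2\le2\mu.$$
Applying this with $v=u$ and $w=u,u'$ gives $\|B_uT_{uu}^{-1}T_{uu'}-B_{u'}\|\le(e^\mu+1)\sqrt{2\mu}$. Multiplying on the left by $T_{u'u'}^{-1}C_{u'}$ gives, for $\mu\le1$,
$$\|T_{u'u'}^{-1}T_{u'u}T_{uu}^{-1}T_{uu'}-I\|\le15\sqrt\mu.$$

The product on the left is similar to left multiplication by $\zeta=a_1a_2a_1^{-1}a_2^{-1}$, where $a_1=gh_{u'}h_u^{-1}g^{-1}$ and $a_2=h_{u'}^{-1}h_u$. Its eigenvalues are at distance $|\zeta-1|$ from $1$. Hence $|\zeta-1|^2\le225\mu$, which also holds trivially for $\mu>1$.

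Now $|\zeta-1|=2|\operatorname{Im}a_1\times\operatorname{Im}a_2|$. Both imaginary parts have squared length $\operatorname{sep}(h_u,h_{u'})$, and $g$ makes the direction of the first uniform. So the mean of $|\zeta-1|^2$ over $g$ is $\frac83\operatorname{sep}(h_u,h_{u'})^2$.

By Lemma 2 and Jensen's inequality, some choice of the quaternions makes $\mathbb E_{\mathbb P}|\zeta-1|^2$ at least a positive absolute constant. This quantity does not depend on the pieces. For that choice, every feasible $\gamma$ satisfies $\ln\gamma\ge c_1/\log_M|E|$.

For $M=2,3$, form the graph on $S$ whose edges are the paths of length two with labels in $\{1,2\}^2$. It is path-complete on four letters and has at most $4N^2$ edges. Take the system $(A'_{\sigma\tau})$ just constructed for it, and use three blocks $\mathbb R^{16}$ numbered $0,1,2$. A letter $\tau\in\{1,2\}$ copies block $0$ to block $\tau$, and maps block $\sigma\in\{1,2\}$ to block $0$ by $A'_{\sigma\tau}$. A third letter acts as zero. This system has $\rho=1$. A solution of (1) for it, restricted to block $0$, solves the four-letter problem with $\gamma^2$. The claim follows after decreasing $c_1$. ∎

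### 4.2 Small graphs

**Proposition 3.** *Let $m=2^k$ and $b=\lceil\log_M(8m^2N^4)\rceil$. If $n\ge2bm$, then $\operatorname{err}_{\mathcal Q}(\mathbf G,n)\ge(\ln m)/(4b)$.*

*Proof.* Let $U(p,q)$ be the set of labels of paths of length $b$ from $p$ to $q$. Call $(p,q)$ *rich* if $|U(p,q)|\ge M^b/(2N^2)$. The other pairs cover fewer than $M^b$ words, so some word $w_0$ joins only rich pairs.

Choose independent uniform vectors $\xi_t(\sigma)\in\mathbb F_2^k$. The values $\xi(u)=\sum_{t\le b}\xi_t(u_t)$ are uniform and pairwise independent. By Chebyshev's inequality, $\xi$ misses a given value on a set $U$ with probability at most $m/|U|$. A rich pair has $|U(p,q)|\ge4m^2N^2$. By a union bound, we can fix $\xi$ so that it maps $U(p,q)$ onto $\mathbb F_2^k$ for every rich pair.

Arrange $2b$ blocks $\mathbb R^m$ in a cycle, each with basis $(e_z)_{z\in\mathbb F_2^k}$. At steps $t$ and $b+t$, the letter $\sigma$ sends $e_z$ to $e_{z+\xi_t(\sigma)}$ in the next block. Compose step $b$ with the Hadamard matrix $H=((-1)^{z\cdot z'})$, and step $2b$ with $e_0e_0^\top$, both applied last. Every full turn sends $e_0$ to $\pm e_0$, so $\rho(\mathcal A)=1$.

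Take a solution of (1), and let $v_p=V_p(e_0)^2$ in the first block. Suppose $(p,s)$ and $(s,q)$ are rich, and let $P$ be the restriction of $P_s$ to block $b+1$. For every $z$,
$$(He_z)^\top P(He_z)\le\gamma^{2b}v_p,\qquad v_q\le\gamma^{2b}e_z^\top Pe_z.$$
Summing over $z$ gives $mv_q\le\gamma^{2b}\operatorname{tr}P\le\gamma^{4b}v_p$. A path labeled $w_0^{2N}$ repeats a node at two multiples of $2b$. Multiplying the inequalities between these two times gives $\gamma^{4b}\ge m$. ∎

*Proof of Theorem 2.* For the upper bound, use the one-node graph and the De Bruijn graph with $M^{\lfloor\log_MK\rfloor}$ edges.

For the lower bound, put $\ell=\log_M|E|\ge1$, and let $C$ be the constant of Theorem 1 for $d=2$. Proposition 2 covers all $n$ below any absolute constant, so assume that $n$ is large. If $\ell\ge(\ln n)^C$, Theorem 1 gives an error of at least $(\ln n)/(6\ell)$. Otherwise, take a power of two $m\in[\sqrt n/2,\sqrt n]$ in Proposition 3. Then $b\le12\ell+\log_Mn$, so $2bm\le n$. The error is at least an absolute multiple of
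$$\frac{\ln n}{\ell+\log_Mn}\ \ge\ \frac12\min\Big\{\frac{\ln n}\ell,\ \ln M\Big\}.\qquad∎$$

## 5 Graphs adapted to the system

The lower bounds concern a graph fixed before the system is known. Ninite and Jungers [16] observed numerically that adapting the graph to the system can save many nodes. The next result shows that an exponential saving is always available in fixed dimension. It follows the idea of approximating an invariant body, used with polytopes by Protasov [20], but discretizes the ellipsoids inside that body.

**Theorem 3.** *For every $\mathcal A$ with $\rho(\mathcal A)>0$ and every $0<\varepsilon\le1$, there is a complete graph $\mathbf G$ with at most $(9n^2/\varepsilon)^{n(n+1)/2}$ nodes and $M$ outgoing edges per node such that $\gamma_{\mathcal Q}(\mathbf G,\mathcal A)\le e^\varepsilon\rho(\mathcal A)$.*

*Proof.* Rescale so that $\rho(\mathcal A)=e^{-\varepsilon/2}$. The unit ball $B$ of the norm $\sup_w\|A_wx\|$, with the empty word included, is invariant under each $A_\sigma$. By John's theorem, we may choose coordinates in which $B$ lies between the Euclidean balls of radii $1$ and $\sqrt n$. Let
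$$\mathcal K=\Big\{Q\succeq0:\ y^\top Qy\le\max_{x\in B}(y^\top x)^2\ \text{ for all }y\Big\}.$$
This set is convex, contains $0$ and $I$, and is invariant under $Q\mapsto A_\sigma QA_\sigma^\top$. Its elements satisfy $Q\preceq nI$.

Put $\delta=\varepsilon/4$. The nodes are the positive definite matrices of $\mathcal K$ with entries in $(\delta/n)\mathbb Z$. There are at most $(2n^2/\delta+1)^{n(n+1)/2}$ of them. For $Q\in\mathcal K$, round the entries of $(1-2\delta)A_\sigma QA_\sigma^\top+\delta I$ symmetrically to this grid, obtaining $Q'$. The rounding error has norm at most $\delta/2$, so
$$(1-2\delta)A_\sigma QA_\sigma^\top+\tfrac\delta2I\ \preceq\ Q'\ \preceq\ (1-2\delta)A_\sigma QA_\sigma^\top+2\delta I.$$
The right side belongs to $\mathcal K$, so $Q'$ is a node. In particular, nodes exist. Give each node $Q$ the edges $(Q,Q',\sigma)$ and the piece $(x^\top Q^{-1}x)^{1/2}$. The left inequality gives (1) with $\gamma=(1-2\delta)^{-1/2}\le e^{\varepsilon/2}=e^\varepsilon\rho(\mathcal A)$. ∎

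## 6 Conclusion

In high dimension, a path-complete criterion that guarantees a small error $\varepsilon$ on every system needs about $M^{(\ln n)/(2\varepsilon)}$ inequalities and $M^{(\ln n)/(4\varepsilon)}$ pieces. The two-sided graphs attain both numbers with quadratic pieces. Neither another graph nor pieces of higher fixed degree improve the leading term of either exponent, whereas adapting the graph to the system removes the exponential dependence on $1/\varepsilon$.

Three questions remain open. We have not found the exact exponent in a given dimension. We do not know whether fixed graphs of size polynomial in $1/\varepsilon$ suffice in very small dimensions, such as $n=2$. We also do not know the best exponent in Theorem 3.
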